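\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Sph{\mathbb S}
\newcommand\e{\mathbf e}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\GN{G^{(N)}}
\newcommand\SL{\mathrm{SL}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ord{ord}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Smoothed multiple elliptic Gamma functions as cocycles}

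\medskip
\textit{The whole congruence subgroup and the order of the root of unity}

\bigskip
\textbf{Abstract:}
\end{center}
Morain proved that, under two position hypotheses, the $N$-smoothed multiple elliptic Gamma functions of rank $n$ satisfy a cocycle relation up to a root of unity of order dividing $\cD(N,n)=\prod_{p\mid N}p^{\lfloor n/(p-1)\rfloor}$. We extend his partial symbol to an $(n-2)$-cocycle, modulo these roots of unity, on the whole group $\Gamma_0(N,n)$, with no position hypothesis. We then find how far the root of unity can be reduced by renormalising. At torsion points of order prime to $N$ the optimal order is $\prod_{p\mid N,\ p-1\mid n}p^{1+\ord_p n}$, a divisor of $nN$, except for a possible factor $2$ when $N$ and $n\geq4$ are both even. If all torsion points are allowed, every prime factor of $\cD(N,n)$ is needed and the optimal order grows exponentially with $n$.

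\tableofcontents

\section{Introduction}

Write $\e(z)=e^{2i\pi z}$, and $\mu_d$ for the group of $d$-th roots of unity. A matrix in $\SL_2(\Z)$ multiplies the function
$$\theta(z,\tau)=\prod_{m\geq0}\bigl(1-\e(m\tau+z)\bigr)\bigl(1-\e((m+1)\tau-z)\bigr)$$
by the exponential of a rational function of $z$ and $\tau$. In the smoothed quotient $\theta(z,\tau)^N/\theta(Nz,N\tau)$ this dependence on $z$ and $\tau$ cancels, and $\Gamma_0(N)$ acts through a character with values in $\mu_{12}$. This law holds on the whole group, and the character is known explicitly through Dedekind sums. We look for the corresponding statements in higher rank.

In rank $n$ the role of $\theta$ is played by Nishizawa's function $G_{n-2}$ \cite{Nis}, whose modular property is due to Narukawa \cite{Nar}. Extending the rank $3$ construction of Felder, Henriques, Rossi and Zhu \cite{FHRZ}, Morain \cite{M1} attached a product of such functions to any $n-1$ linear forms on a lattice. Their smoothed values are expected to be units above number fields with one complex place, see \cite{BCG23} for $n=3$ and \cite{M3} in general.

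Fix $n,N\geq2$. Let $L$ be a lattice with basis $e_1,\dots,e_n$ and dual basis $f_1,\dots,f_n$. Put $V=L\otimes\Q$ and $L'=\{\delta\in L\mid f_1(\delta)\in N\Z\}$, and let $\Gamma=\Gamma_0(N,n)$ be the stabiliser of $L'$ in $\SL(L)$. A vector $\alpha\in L$ is \emph{good} if it generates $L/L'$. Let $\Lambda_N$ be the set of linear forms which are primitive on both $L$ and $L'$. Morain's functions $G_{a_1,\dots,a_{n-1}}(v,L)$, recalled in section \ref{secG}, are meromorphic in $(w,x)\in\C\times\Hom(L,\C)$ away from finitely many real hypersurfaces $\Im(x(\alpha)\overline{x(\alpha')})=0$, where $\alpha,\alpha'\in L$ are independent. Let $\cM$ be the ring of such functions, two of them being identified if they agree away from finitely many of these hypersurfaces. For $v\in V/L'$ set
$$\GN_{a_1,\dots,a_{n-1}}(v)=\frac{G_{a_1,\dots,a_{n-1}}(v,L')^N}{G_{a_1,\dots,a_{n-1}}(v,L)}\in\cM^\times .$$
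The main theorem of \cite{M2} is the relation
\begin{equation}\label{morain}
\prod_{j=1}^n\GN_{a_1,\dots,\widehat{a_j},\dots,a_n}(v)^{(-1)^{j+1}}\in\mu_{\cD},\qquad \cD=\cD(N,n)=\prod_{p\mid N}p^{\lfloor n/(p-1)\rfloor},
\end{equation}
for $a_1,\dots,a_n\in\Lambda_N$, under two hypotheses. If the forms have rank $n-1$, their convex hull must avoid $0$. If they have rank $n$, any $n-1$ of them must vanish on a good vector. One therefore gets only a partial cocycle, and \cite{M2} ends by asking for conditions which make it a cocycle on a given group of units. In \cite{M3} the conjectural units are defined with the exponent $\cD$, from base points subject to admissibility and compatibility conditions. For $n=3$, Gray \cite{Gray} proved independence of the base point when $N$ is prime to $6$ and to the discriminant of the unit involved.

Our first result gives a cocycle on all of $\Gamma$, hence on each of its subgroups. We write $\cF(\cX,A)$ for the group of maps from $\cX$ to $A$.

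\begin{theorem}\label{thmA}
Let $a\in\Lambda_N$. There is a $\Gamma$-equivariant map $\Psi:\Gamma^{n-1}\to\cF(V/L',\cM^\times)$, whose values are finite products of functions $\GN_{b_1,\dots,b_{n-1}}$ and their inverses, with the following properties.
\begin{itemize}
\item[(i)] If $g_1a,\dots,g_{n-1}a$ vanish on a common good vector and their convex hull avoids $0$, then $\Psi(g_1,\dots,g_{n-1})=\GN_{g_1a,\dots,g_{n-1}a}$.
\item[(ii)] For all $g_1,\dots,g_n\in\Gamma$ and all $v\in V/L'$,
$$\prod_{j=1}^n\Psi(g_1,\dots,\widehat{g_j},\dots,g_n)(v)^{(-1)^{j+1}}\in\mu_{\cD}.$$
\item[(iii)] The class of $\Psi$ in $H^{n-2}(\Gamma,\cF(V/L',\cM^\times/\mu_\cD))$ is independent of $a$ and of the choices made in the construction.
\end{itemize}
\end{theorem}

Since $\Gamma$ is transitive on $\Lambda_N$, this contains \eqref{morain} for independent forms. The dependent case is contained in Proposition \ref{propG}. For $n\geq3$ the formula in (i) cannot be kept for all tuples, by Proposition \ref{propsharp}.

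\begin{corollary}\label{cor}
Let $V$ be a number field of degree $n\geq3$ with exactly one complex place, given by $x:V\to\C$, and with no proper subfield other than $\Q$. Let $L'\subset L$ be fractional ideals with $L/L'\simeq\Z/N\Z$, let $v\notin L$, and let $U\simeq\Z^{n-2}$ be the group of totally positive units fixing $v+L'$. Then the value of $\Psi(\cdot)(v)(0,x)$ on a generator of $H_{n-2}(U,\Z)$ is an element of $\C^\times/\mu_\cD$ which is independent of $a$ and of the construction of $\Psi$.
\end{corollary}

For $n=3$, $U=\langle\varepsilon\rangle$ and $\gcd(N,6)=1$, this says that $\GN_{a,\varepsilon a}(v)(0,x)$ is the same for all $a$ such that $a$ and $\varepsilon a$ vanish on a good vector. This is an independence statement like that of \cite{Gray}, without the condition on the discriminant.

We turn to the exponent. As it stands, \eqref{morain} is sharp (Proposition \ref{propsharp}), but one is free to multiply the functions by constants. For a $\Gamma$-stable set $\cX\subset V/L'$, let $d(\cX)$ be the least $d\geq1$ such that $(\kappa\Psi)^d$ is a cocycle on $\cX$ for some equivariant $\kappa:\Gamma^{n-1}\to\cF(\cX,\C^\times)$. It divides $\cD$, and it generalises the order of the character above. Put
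$$\cE=\cE(N,n)=\prod_{p\mid N,\ p-1\mid n}p^{1+\ord_pn}.$$

\begin{theorem}\label{thmB}
Let $\cX_0$ be the set of elements of $V/L'$ of order prime to $N$.
\begin{itemize}
\item[(i)] If $N$ is odd, or $n$ is odd, or $n=2$, then $d(\cX_0)=\cE$. Otherwise $d(\cX_0)\in\{\cE,2\cE\}$.
\item[(ii)] $d(\cX_0+L)=\operatorname{lcm}\bigl(d(\cX_0),\prod_{p\mid N}p^{\ord_pn}\bigr)$.
\item[(iii)] If $v\in V/L'$ has order $q$, then $d(\Gamma v)$ divides $\operatorname{lcm}(2\cE,nq)$.
\end{itemize}
\end{theorem}

The set $\cX_0$ is the one met in arithmetic, where the smoothing is prime to the conductor. There the exponent $\cD$, which is exponential in $n$, is replaced by a divisor of $2nN$. For instance, if $N=2$ and $n$ is odd, $2^n$ becomes $2$. The root of unity can be removed altogether on $\cX_0$ if and only if no prime $p\mid N$ satisfies $p-1\mid n$. This holds whenever $N$ and $n$ are odd. No such saving is possible for all $v$ at once:

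\begin{theorem}\label{thmC}
For every prime $p$ dividing $\cD$,
$$\max\left(1,\left\lfloor\frac{n-4}{3(p^2-1)}\right\rfloor\right)\leq\ord_p d(V/L')\leq\left\lfloor\frac n{p-1}\right\rfloor .$$
\end{theorem}

Thus $d(V/L')=\cD$ when $\cD$ is squarefree, and for fixed $N$ both $\log d(V/L')$ and $\log\cD$ grow linearly with $n$. We do not determine $d(V/L')$ exactly in general, nor the factor $2$ in Theorem \ref{thmB}(i).

In section \ref{secmod} we extend the functions $G$ to polyhedral chains on a sphere. Such chains were used to parametrise Eisenstein cocycles by Sharifi and Venkatesh \cite{SV} and by Xu \cite{Xu}. In section \ref{secsmooth} we show that the chains compatible with the smoothing still form an exact complex, and deduce Theorem \ref{thmA}. Section \ref{seccoh} contains the proofs of Theorems \ref{thmB} and \ref{thmC}. The upper bounds there adapt Sullivan's argument on the Euler class \cite{Sul}, which was applied to Eisenstein classes in \cite{BCG20}. The lower bounds come from explicit cycles.

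\section{The modular property for polyhedral chains}\label{secmod}

This section involves no smoothing. We introduce the chains in section \ref{secchains}, and prove in section \ref{secG} that $G$ is multiplicative on them.

\subsection{Geometric setup}\label{secchains}

Let $\Sph$ be the sphere of rays in $V^\vee_\R$, oriented by $f_1,\dots,f_n$. The complete rational simplicial fans triangulate $\Sph$, and any two have a common refinement. Let $\cC_\bullet$ be the direct limit under subdivision of their augmented chain complexes, with $\cC_{-1}=\Z$. Its only homology is $\Z[\Sph]$, in degree $n-1$. We have $\cC_k=\bigoplus_W\cC(W)$, where $W$ runs over the subspaces of $V^\vee$ of dimension $k+1$. Once $W$ is oriented, $\cC(W)$ is the group generated by the indicator functions of rational polyhedral cones in $W_\R$, modulo equality almost everywhere.

For non-zero forms $a_0,\dots,a_k$, let $[a_0,\dots,a_k]\in\cC_k$ be the oriented simplex that they span if they are independent, and $0$ otherwise. These elements generate $\cC_k$. If the convex hull of the $a_j$ avoids $0$, then
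\begin{equation}\label{bdry}
\partial[a_0,\dots,a_k]=\sum_j(-1)^j[a_0,\dots,\widehat{a_j},\dots,a_k].
\end{equation}
Only the case of rank $k$ needs an argument. After positive rescaling the $a_j$ then lie in an affine space of dimension $k-1$. The right-hand side is a compactly supported cycle of top dimension in this space, so it is zero.

We use two classical facts on polyhedra \cite[Theorems IV.1.5 and VIII.3.3]{Bar}. First, sending a closed cone $\sigma$ to its dual $\sigma^\vee=\{\delta\mid a(\delta)\geq0\text{ for all }a\in\sigma\}$ extends linearly to indicator functions. Second, let $\phi$ be an integer combination of indicator functions of cosets of lattices in $V$. The meromorphic continuation of $\sum_{\delta\in C}\phi(\delta)e^{x(\delta)}$, defined for pointed rational cones $C$, extends linearly to indicator functions of all rational cones, and it vanishes on cones containing a line (Lawrence, Khovanskii--Pukhlikov).

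The dual of a cone with empty interior contains a line. Hence there is a function $h(c,\phi)(x)$, additive in $c\in\cC_{n-1}$ and in $\phi$, such that for a positively oriented cone $\sigma$
$$h(\sigma,\phi)(x)=\sum_{\delta\in\sigma^\vee}\phi(\delta)e^{x(\delta)}.$$
In particular $h([\Sph],\phi)=\phi(0)$. Let $\cB(c,\phi)(w,x)$ be the coefficient of $t^0$ in $e^{wt}h(c,\phi)(tx)$. For $c=[a_1,\dots,a_n]$ and $\phi=1_{v+L}$ this is the Bernoulli rational function of \cite{M1}.

\subsection{The function $G$ attached to a chain}\label{secG}

Let $a_1,\dots,a_{n-1}$ be independent, and let $\gamma\in L$ be the primitive vector such that $\det(a_1,\dots,a_{n-1},\cdot)\in\Q_{>0}\gamma$. Choose $\alpha_j\in L$ with $a_j(\alpha_j)>0$ and $a_k(\alpha_j)=0$ for $k\neq j$. Put $y=\Im(x/x(\gamma))$ and $z_\delta=(w+x(\delta))/x(\gamma)$, and let $D$ be the number of $j$ with $y(\alpha_j)<0$. Let $C^\pm$ be the set of $\delta\in(v+L)/\Z\gamma$ such that, for each $j$, we have $a_j(\delta)\geq0$ if $\pm y(\alpha_j)>0$ and $a_j(\delta)<0$ otherwise. Morain's function is given by the absolutely convergent product \cite[\S2.1]{M2}
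\begin{equation}\label{defG}
G_{a_1,\dots,a_{n-1}}(v,L)^{(-1)^D}=\prod_{\delta\in C^+}(1-\e(z_\delta))^{(-1)^n}\prod_{\delta\in C^-}(1-\e(-z_\delta)).
\end{equation}
It is $1$ for dependent forms. It is $\SL(L)$-equivariant and depends only on the rays of the $a_j$. For independent $a_1,\dots,a_n$, Theorem 1 of \cite{M1} states that
\begin{equation}\label{modular}
\prod_{j=1}^nG_{a_1,\dots,\widehat{a_j},\dots,a_n}(v,L)^{(-1)^{j+1}}=\e\bigl(\cB([a_1,\dots,a_n],1_{v+L})\bigr).
\end{equation}

\begin{proposition}\label{propG}
The map $[a_1,\dots,a_{n-1}]\mapsto G_{a_1,\dots,a_{n-1}}(v,L)$ extends to a homomorphism $G(\,\cdot\,;v,L):\cC_{n-2}\to\cM^\times$. For all $c\in\cC_{n-1}$ we have $G(\partial c;v,L)=\e(\cB(c,1_{v+L}))$.
\end{proposition}

\begin{proof}
The idea is the polarisation of cones of Lawrence and Varchenko. Let $W$ be a hyperplane of $V^\vee$ and $\gamma\in L$ a primitive vector on which it vanishes. Orient $W$ by the bases with $\det(a_1,\dots,a_{n-1},\cdot)\in\Q_{>0}\gamma$. Since $W$ is the dual of $V/\Q\gamma$, section \ref{secchains} attaches to $c\in\cC(W)$ a generating function for the coset $(v+L)/\Z\gamma$. It is $e^v$ times an element of the group ring of $L/\Z\gamma$ localised at finitely many elements $1-e^\alpha$.

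Take $x$ such that $y(\alpha)\neq0$ for these $\alpha$. Expanding each $(1-e^\alpha)^{-1}$ as a geometric series along which $\pm y\to+\infty$ defines two ring homomorphisms on the localisation. We obtain two series $\sum_\delta m^\pm(\delta)e^\delta$ which are additive in $c$. Define
$$G(c;v,L)^{(-1)^n}=\prod_{\delta\in(v+L)/\Z\gamma}(1-\e(z_\delta))^{m^+(\delta)}(1-\e(-z_\delta))^{-m^-(\delta)}.$$
For a positively oriented simplex, the identity $(1-e^\alpha)^{-1}=-e^{-\alpha}(1-e^{-\alpha})^{-1}$ gives $m^+=(-1)^D1_{C^+}$ and $m^-=(-1)^{n-1-D}1_{C^-}$. So we recover \eqref{defG}, and the product converges for every $c$. Replacing $\gamma$ by $-\gamma$ changes $z_\delta$ into $-z_\delta$ and $m^\pm$ into $-m^\mp$, which leaves the product unchanged. This proves the first assertion. The second follows from \eqref{modular} by additivity.
\end{proof}

Together with \eqref{bdry}, this also gives a short proof of \cite[Theorem 2]{M2}.

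\section{The smoothing operation}\label{secsmooth}

Put $\phi_v=N1_{v+L'}-1_{v+L}$ and $\GN(c)(v)=G(c;v,L')^N/G(c;v,L)$. Then $\GN$ is a $\Gamma$-equivariant homomorphism on $\cC_{n-2}$, and
\begin{equation}\label{smoothmod}
\GN(\partial c)(v)=\e(\cB(c,\phi_v))\qquad(c\in\cC_{n-1}).
\end{equation}
We first single out an exact subcomplex of $\cC_\bullet$. We then show that \eqref{smoothmod} is a root of unity on this subcomplex, and finally we construct $\Psi$.

\subsection{Good chains form an exact complex}

Let $\cA$ be a set of non-zero vectors spanning $V$. For $k\leq n-2$, let $\cC_k^\cA$ be the sum of the $\cC(W)\subset\cC_k$ such that $W$ vanishes on some element of $\cA$. Put $\cC^\cA_{n-1}=\{c\in\cC_{n-1}\mid\partial c\in\cC_{n-2}^\cA\}$ and $\cZ^\cA=\partial\cC^\cA_{n-1}\simeq\cC^\cA_{n-1}/\Z[\Sph]$.

\begin{lemma}\label{lemexact}
The sequence
\begin{equation}\label{ext}
0\to\cZ^\cA\to\cC^\cA_{n-2}\to\dots\to\cC^\cA_0\to\Z\to0
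\end{equation}
is exact. Every element of $\cC^\cA_{n-1}$ is an integer combination of cones whose duals are pointed and generated by elements of $\pm\cA$.
\end{lemma}

\begin{proof}
Exactness at $\cC^\cA_{n-2}$ follows from that of $\cC_\bullet$. Any chain in $\cC_k^\cA$, $k\leq n-2$, is supported on a finite union $\Sigma$ of great spheres $\alpha^\perp$ with $\alpha\in\cA$. We may assume that these $\alpha$ span $V$. The great spheres then cut $\Sph$ into convex cells, and $\Sigma$ is the $(n-2)$-skeleton of this cell decomposition. Hence $\widetilde H_k(\Sigma)=\widetilde H_k(\Sph)=0$ for $k\leq n-3$. In a fine enough rational triangulation, a $k$-cycle on $\Sigma$ thus bounds a chain on $\Sigma$, and this chain lies in $\cC^\cA_{k+1}$.

If $c\in\cC_{n-1}$ has boundary supported on $\Sigma$, its multiplicity is constant on each open cell of dimension $n-1$. The closure of such a cell is defined by inequalities $\pm a(\alpha)\geq0$. Its dual is pointed and generated by the corresponding $\pm\alpha$.
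\end{proof}

The good vectors span $V$, as they include the basis $e_1,e_1+e_2,\dots,e_1+e_n$. For this choice of $\cA$ we write $\cC^g_\bullet$ and $\cZ^g$. These are $\Gamma$-modules.

\subsection{Good cycles give roots of unity}

The cyclotomic estimate in the next proof is the one in \cite[\S3.3]{M2}, which builds on \cite{CD}.

\begin{lemma}\label{lemint}
For $c\in\cC^g_{n-1}$ the function $h(c,\phi_v)$ is holomorphic at $0$, and its value there lies in $\cD^{-1}\Z$. Consequently $\GN(\partial c)(v)=\e(h(c,\phi_v)(0))\in\mu_\cD$.
\end{lemma}

\begin{proof}
Triangulate the dual cones in Lemma \ref{lemexact} without adding rays. By inclusion--exclusion it suffices to treat a cone generated by $r\leq n$ independent good vectors $\alpha_j$. Let $\Pi$ be their half-open parallelepiped. The generating function of this cone is
\begin{equation}\label{gen}
\sum_{\zeta^N=1,\ \zeta\neq1}\frac{\sum_{\delta\in\Pi\cap(v+L)}\zeta^{f_1(\delta-v)}e^{x(\delta)}}{\prod_{j=1}^r(1-\zeta^{f_1(\alpha_j)}e^{x(\alpha_j)})}.
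\end{equation}
It is holomorphic at $0$ because the $f_1(\alpha_j)$ are prime to $N$. Its value is a sum, over the divisors $m>1$ of $N$, of traces of elements of $(1-\zeta_m)^{-n}\Z[\zeta_m]$, where $\zeta_m=\e(1/m)$. If $m$ is not a prime power, $1-\zeta_m$ is a unit and the trace is an integer. If $m=p^\nu$, the different is generated by $(1-\zeta_m)^{\nu\varphi(m)-p^{\nu-1}}$, so
\begin{equation}\label{trace}
\operatorname{Tr}\bigl((1-\zeta_m)^{-n}\Z[\zeta_m]\bigr)=p^{j_\nu}\Z,\qquad j_\nu=\left\lfloor\nu-\frac1{p-1}-\frac n{\varphi(p^\nu)}\right\rfloor.
\end{equation}
Here $j_1=-\lfloor n/(p-1)\rfloor$, and $j_\nu>j_1$ for $\nu>1$. The last assertion follows from \eqref{smoothmod}.
\end{proof}

The next statement explains why the symbol has to be modified before \eqref{morain} can be improved.

\begin{proposition}\label{propsharp}
Let $a_1,\dots,a_n\in\Lambda_N$ be independent. If some $n-1$ of them vanish on no common good vector, then the product in \eqref{morain} is non-constant for some $v$. On the other hand, for the basis dual to $e_1,e_1+e_2,\dots,e_1+e_n$, the product has exact order $\cD$ for some $v$.
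\end{proposition}

\begin{proof}
Let $c=[a_1,\dots,a_n]$. Suppose that the primitive vector $\alpha$ with $a_1(\alpha)>0$ and $a_2(\alpha)=\dots=a_n(\alpha)=0$ has order $r<N$ in $L/L'$. Take the alternating sum of the functions $e^{-x(v)}h(c,\phi_v)$ over the $v\in V$ with $a_1(v)=0$ and $a_j(v)\in\{0,-1\}$ for $j\geq2$. Up to sign it equals
$$\sum_{k\geq0}\phi_0(k\alpha)e^{kx(\alpha)}=\frac N{1-e^{rx(\alpha)}}-\frac1{1-e^{x(\alpha)}}.$$
Hence some $h(c,\phi_v)(tx)$ has a pole at $t=0$. Then $\cB(c,\phi_v)$ is a non-constant polynomial in $w$, and we conclude by \eqref{smoothmod}.

In the second case take $v=-ke_1$. The value of \eqref{gen} at $0$ is $\sum_{\zeta\neq1}\zeta^k(1-\zeta)^{-n}$. Let $p\mid\cD$. By \eqref{trace}, the roots of order $p$ contribute a term of valuation exactly $j_1$ for a suitable $k$ modulo $p$. All other divisors of $N$ contribute terms of larger valuation. The Chinese remainder theorem gives one $k$ which works for all $p$.
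\end{proof}

For $n\geq3$ the first case does occur, for instance for $f_1+f_2,f_2,\dots,f_n$.

\subsection{Construction of the cocycle}

Let $a$ be a primitive form on $L$. Then $f_1(L\cap\ker a)$ is generated by $\gcd(a(e_2),\dots,a(e_n))$, so $a\in\Lambda_N$ if and only if $a$ vanishes on a good vector $\alpha$, which we may take primitive. Complete $\alpha$ to a basis of $L\cap\ker a$, and then to a basis of $L$ by a vector on which $a=1$. Subtracting multiples of $\alpha$ puts the other basis vectors in $L'$, and changing the sign of $\alpha$ if necessary makes the basis positive. Thus $a\in\Gamma f_n$, and $\Gamma$ is transitive on $\Lambda_N$.

\begin{proof}[Proof of Theorem \ref{thmA}]
We construct inductively an equivariant chain map $\sigma_k:\Z[\Gamma^{k+1}]\to\cC^g_k$, for $k\leq n-1$, which extends the identity of $\Z$. Call $(g_0,\dots,g_k)$ \emph{straight} if $k\leq n-2$, the forms $g_ia$ vanish on a common good vector, and their convex hull avoids $0$. Send such a tuple to $[g_0a,\dots,g_ka]$. Its faces and translates are straight, so by \eqref{bdry} this commutes with $\partial$ and with $\Gamma$.

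The other tuples form free $\Gamma$-orbits. For a representative $s$ of such an orbit, $\sigma_{k-1}(\partial s)$ is a cycle. By Lemma \ref{lemexact} it is the boundary of an element of $\cC^g_k$, which we take as $\sigma_k(s)$. We extend by equivariance.

Set $\Psi=\GN\circ\sigma_{n-2}$. Property (i) holds by construction. The product in (ii) is $\GN(\partial\sigma_{n-1}(g_1,\dots,g_n))(v)$, which lies in $\mu_\cD$ by Lemma \ref{lemint}. Let $\sigma'$ be any other equivariant chain map extending the identity. Freeness and Lemma \ref{lemexact} give an equivariant homotopy $\eta$ with $\sigma_{n-2}-\sigma'_{n-2}=\partial\eta_{n-2}+\eta_{n-3}\partial$. Under $\GN$ the first term goes to $\mu_\cD$ and the second to a coboundary. This proves (iii).
\end{proof}

For example, let $n=3$ and suppose that $a$ and $ga$ have no common good zero. Choose good zeros $\alpha$ of $a$ and $\alpha'$ of $ga$, and a form $b\neq0$ vanishing on both. One may take $\Psi(1,g)=\GN_{a,b}\GN_{b,ga}$.

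\begin{proof}[Proof of Corollary \ref{cor}]
If $x(\alpha/\alpha')$ is real then $\alpha/\alpha'\in\Q$, so $x$ lies on none of the excluded hypersurfaces. As $v\notin L$, no factor in \eqref{defG} vanishes at $w=0$. Hence $c\mapsto\GN(c)(v)(0,x)$ is a homomorphism $\cC_{n-2}\to\C^\times$, and it maps $\cZ^g$ to $\mu_\cD$. It is $U$-invariant, because $U$ rescales $x$ and $G$ is homogeneous of degree $0$ in $(w,x)$. The homotopy above now gives the result.
\end{proof}

\section{Cohomological study of the root of unity}\label{seccoh}

We express $d(\cX)$ through cohomology classes of stabilisers. We bound their orders from above in section \ref{secupper}, and from below in sections \ref{sectori} and \ref{secall}.

\subsection{The obstruction classes}

If a group $\Delta$ acts on $V$ and preserves $\cA$, the extension \eqref{ext} has a class $\xi^\cA\in H^{n-1}(\Delta,\cZ^\cA)$. It is compatible with restriction of $\Delta$ and with enlargement of $\cA$. For $\Gamma$ and the good vectors, this class $\xi$ is represented by $\sigma_{n-2}\circ\partial$.

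Let $\cS$ be the group of finitely supported functions $\phi:V/L'\to\Z$ whose sum over each fibre of $V/L'\to V/L$ is zero. We view them as functions on $V$. Since $N\phi=\sum_v\phi(v)\phi_v$, Lemma \ref{lemint} shows that $h(c,\phi)(0)$ is defined and rational for $c\in\cC^g_{n-1}$. Since $h([\Sph],\phi)=\phi(0)\in\Z$, we obtain a $\Gamma$-invariant pairing
$$\beta:\cZ^g\times\cS\to\Q/\Z,\qquad\beta(\partial c,\phi)=h(c,\phi)(0).$$
If $\Delta\subset\Gamma$ fixes $\phi$, put $\omega_\Delta(\phi)=\beta(\xi|_\Delta,\phi)\in H^{n-1}(\Delta,\Q/\Z)$. Let $\Gamma_v$ be the stabiliser of $v\in V/L'$, and put $\omega_v=\omega_{\Gamma_v}(\phi_v)$.

\begin{lemma}\label{lemd}
The integer $d(\cX)$ is the least common multiple of the orders of the $\omega_v$ for $v\in\cX$.
\end{lemma}

\begin{proof}
Equivariant cochains with values in $\cF(\cX,\C^\times)$ form a divisible group. So $d(\cX)$ is the order of the class of the coboundary of $\Psi$ in $H^{n-1}(\Gamma,\cF(\cX,\C^\times))$. By Shapiro's lemma this group is $\prod_{v\in\Gamma\backslash\cX}H^{n-1}(\Gamma_v,\C^\times)$, and by Lemma \ref{lemint} the components of our class are the $\e(\omega_v)$. Finally, $\e:\Q/\Z\to\C^\times$ is split injective.
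\end{proof}

We call the values of $\omega_v$ on $H_{n-1}(\Gamma_v,\Z)$ its \emph{periods}. Their orders divide that of $\omega_v$.

\subsection{A second smoothing bounds the order}\label{secupper}

\begin{proposition}\label{propupper}
Let $\phi\in\cS$ be fixed by $\Delta\subset\Gamma$. Let $\ell>n+1$ be a prime not dividing $N$ such that $\sum_{v\in V/L'}\phi(v)1_{\ell v+L'}=\phi$. Then $(\ell^n-1)\,\omega_\Delta(\phi)=0$.
\end{proposition}

\begin{proof}
For each sublattice $K$ of index $\ell$ in $\ell^{-1}L'$, put
$$\phi_K=\sum_{v\in V/L'}\phi(v)\bigl(\ell1_{v+K}-1_{v+\ell^{-1}L'}\bigr).$$
This is an integer combination of translates of $\phi$, so it lies in $\cS$. It is fixed by the stabiliser $\Delta_K$ of $K$ in $\Delta$.

We claim that $\omega_{\Delta_K}(\phi_K)=0$. Let $\cA$ be the set of good vectors $\alpha$ with $\ell^{-1}N\alpha\notin K$. It is non-empty by the Chinese remainder theorem and stable under translation by $N\ell L$, so it spans $V$. It is preserved by $\Delta_K$, so $\xi|_{\Delta_K}$ is the image of $\xi^\cA$. Every element of $\cA$ is proportional to a good vector for the pair $K\subset\ell^{-1}L'$. Lemma \ref{lemint} for this pair shows that $\beta(\cZ^\cA,\phi_K)=0$, because $\cD(\ell,n)=1$. This proves the claim.

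By the projection formula, the corestriction of $\omega_{\Delta_K}(\phi_K)$ to $\Delta$ is $\omega_\Delta(\sum_{K'\in\Delta K}\phi_{K'})$. Summing over the orbits gives $\omega_\Delta(\sum_K\phi_K)=0$. There are $(\ell^n-1)/(\ell-1)$ lattices $K$, and a non-zero element of $\ell^{-1}L'/L'$ lies in $(\ell^{n-1}-1)/(\ell-1)$ of them. Therefore
$$\sum_K\phi_K(\delta)=\ell^n\phi(\delta)-\sum_v\phi(v)1_{v+\ell^{-1}L'}(\delta)=\ell^n\phi(\delta)-\phi(\ell\delta).$$
Since $h(c,\phi(\ell\,\cdot))(x)=h(c,\phi)(x/\ell)$, the functions $\phi(\ell\,\cdot)$ and $\phi$ have the same class $\omega_\Delta$.
\end{proof}

\subsection{Periods on tori and proof of Theorem \ref{thmB}}\label{sectori}

Let $\Delta\to\Gamma$ be a homomorphism. For $2\leq i\leq n$, let $I_i$ be the kernel of the augmentation $\Z[\Delta f_i]\to\Z$. Let $\tau_i\in H^1(\Delta,I_i)$ be the class of $g\mapsto[gf_i]-[f_i]$.

\begin{lemma}\label{lemjoin}
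Suppose that any forms $y_2\in\Delta f_2,\dots,y_n\in\Delta f_n$ are independent and vanish on a common good vector. Then $[y_2]\otimes\dots\otimes[y_n]\mapsto[y_2,\dots,y_n]$ induces a map $\iota:\bigotimes_iI_i\to\cZ^g$, and $\xi|_\Delta=\pm\iota_*(\tau_2\cup\dots\cup\tau_n)$.
\end{lemma}

\begin{proof}
Let $K_i$ be the complex $\Z[\Delta f_i]\to\Z$. In the derived category, $\tau_i$ is up to sign the morphism $\Z\to K_i\simeq I_i[1]$. So the cup product is the morphism $\Z\to\bigotimes K_i\simeq(\bigotimes I_i)[n-1]$. This is the class of the extension of $\Z$ by $\bigotimes I_i$ defined by the complex $\bigotimes K_i$. That complex is the augmented chain complex of the join of the sets $\Delta f_i$. By hypothesis it maps to \eqref{ext}, inducing the identity on $\Z$ and $\iota$ at the other end.
\end{proof}

For $\epsilon\in\{0,1\}$ and a polynomial $g\in\Q[m]$, define
$$\lambda_\epsilon(g)=\lim_{t\to0^-}\sum_{m\geq0}\bigl(N1_{\epsilon+N\Z}(m)-1\bigr)g(m)e^{mt}.$$
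The generating series of the Bernoulli polynomials gives $\lambda_\epsilon(m^{j-1})=(B_j-N^jB_j(\epsilon/N))/j$. It follows that
\begin{align}
\lambda_0(m^{j-1})&=(1-N^j)B_j/j,\label{lzero}\\
\lambda_0(g)-\lambda_1(g)&=\int_0^1g(m)\,dm+\sum_{i\geq1}\frac{B_iN^i}i\cdot\frac{g^{(i-1)}(1)-g^{(i-1)}(0)}{(i-1)!}.\label{ldiff}
\end{align}
Let $p\mid N$. By the von Staudt--Clausen theorem, $\ord_pB_j=-1$ if $j\geq2$ is even and $p-1\mid j$. The same theorem gives $\ord_p(B_iN^i/i)\geq i-1-\ord_pi$. This last number is non-negative, and it is positive for $i\geq3$.

\begin{lemma}\label{lemtori}
The number $\lambda_\epsilon(m^{n-1})$ is a period of $\omega_{\epsilon e_1}$, and $(N-1)/2$ is a period of $\omega_0$.
\end{lemma}

\begin{proof}
For $2\leq i\leq n$, let $u_i\in\Gamma_{\epsilon e_1}$ send $f_i$ to $f_i-f_1$ and fix the other $f_j$. These elements commute, and Lemma \ref{lemjoin} applies to the resulting map from $\Delta=\Z^{n-1}$. Each $\tau_i$ comes from one factor of $\Delta$. So the period on the fundamental class is $\pm\beta(z,\phi_{\epsilon e_1})$, where $z=\iota(\bigotimes_i([f_i]-[u_if_i]))$. The cycle $z$ is the boundary of its join $c$ with $[f_1]$. The generating function of $c$ is the sum over the region $0\leq f_i<f_1$, $2\leq i\leq n$. Taking $x=tf_1$ and letting $t\to0^-$ gives $\lambda_\epsilon(m^{n-1})$.

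For the second period, let $u_i$ change the signs of $f_1$ and $f_i$ instead. Then $c$ is the hemisphere dual to the ray of $e_1$, and we get $\lambda_0(1)=(N-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Each $\omega_v$ is killed by $\cD$, so only primes $p\mid N$ matter. Let $v$ have order $q$. Proposition \ref{propupper} applies to $\phi_v$ for all large primes $\ell\equiv1\bmod q$, since $\ell$ fixes $v$ and permutes $L/L'$. By Dirichlet's theorem, the $p$-adic valuation of the order of $\omega_v$ is at most
$$m_p(q)=\min\{\ord_p(u^n-1)\mid u\in\Z_p^\times,\ u\equiv1\bmod q\Z_p\}.$$
Suppose that $p\nmid q$, or that $p=2$ and $4\nmid q$. Then $u$ is an arbitrary unit, and $m_p(q)=\ord_p\cE$, except that it is larger by one when $p=2$ and $n$ is even. In the other cases $m_p(q)=\ord_p(nq)$. This proves (iii). It also proves the upper bounds in (i), because $\cD=\cE$ when $n=2$.

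If $n$ is even, the period $(1-N^n)B_n/n$ of $\omega_0$ has order divisible by $\cE$. If $n$ is odd, $\cE=\gcd(2,N)$ is the order of the period $(N-1)/2$. This completes (i).

For (ii), let $v\in v'+L$ with $v'\in\cX_0$ of order $q$. Then $\Gamma_v\subset\Gamma_{v'}$, and $\phi_v=\phi_{v'}+N\phi$ with $\phi=1_{v+L'}-1_{v'+L'}\in\cS$. Proposition \ref{propupper} applies to $\phi$ for large $\ell\equiv1\bmod Nq$. So the order of $N\omega_{\Gamma_v}(\phi)$ has valuation at most $m_p(Nq)-\ord_pN$. This equals $\ord_pn$ for odd $p$, and it is at most $\ord_2\cE$ for $p=2$. Hence $d(\cX_0+L)$ divides the stated number. Conversely, \eqref{ldiff} shows that $\lambda_0(m^{n-1})-\lambda_1(m^{n-1})-1/n$ is $p$-integral. By Lemma \ref{lemtori}, $p^{\ord_pn}$ divides $d(\cX_0+L)$.
\end{proof}

\subsection{Periods of high level and proof of Theorem \ref{thmC}}\label{secall}

Let $M=\Z X\oplus\Z Y$, and let $M_k\subset\Z[X,Y]$ be the group of homogeneous polynomials of degree $k$. For a finite group $J\subset\SL_k(\Z)$, put
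$$A=M\otimes\Z^k,\qquad R_J=H_k(J\ltimes A,\Z).$$
Then $R_J$ is a finitely generated abelian group with an action of $\SL(M)$, and $R_J\otimes\Q=(\bigwedge^kA_\Q)_J$. The surjection $\bigwedge^kA\to M_k$ sending $\bigwedge_i(\nu_i\otimes\delta_i)$ to $\det(\delta_1,\dots,\delta_k)\prod_i\nu_i$ is $J$-invariant. It therefore induces an $\SL(M)$-equivariant map $\det:R_J\to M_k\otimes\Q$.

We call a polynomial \emph{realisable} if it lies in $\det(R_J)$ for some $J$. The constant $1$ is realisable, with $k=0$. The map $\det$ is multiplicative for the cross products $R_J\otimes R_{J'}\to R_{J\times J'}$, so products of realisable polynomials are realisable.

\begin{proposition}\label{propperiod}
Let $P$ be realisable of degree $k_0$, with $3k_0\leq n-4$. Let $T\in M_{n-4-3k_0}$ and $\epsilon\in\{0,1\}$. For every sufficiently divisible integer $q\geq2$, the number $\lambda_\epsilon\bigl(mP(m,1)T(m,1)\bigr)$ is a period of $\omega_v$, where $v=\epsilon e_1+e_2/q$.
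\end{proposition}

\begin{proof}
Put $k=n-2$. Identify $X$ with $f_1$, $Y$ with $qf_2$, and $\Z^k$ with $\bigoplus_{i\geq3}\Z e_i$. The group $A$ acts on $V$ by the shears $\delta\mapsto\delta+\sum_{i\geq3}\nu_i(\delta)e_i$, with $\nu_i\in M$. Let $F$ be the free group on two letters $\mathsf u,\mathsf t$, which fix $f_3,\dots,f_n$ and act by
$$\mathsf uX=X,\quad\mathsf uY=Y+qX,\qquad\mathsf tX=X+NY,\quad\mathsf tY=Y.$$
For any finite $J\subset\SL_k(\Z)$ this defines a map $F\ltimes(J\ltimes A)\to\Gamma_v$. Since $\phi_v(0)=0$, the map $\beta(\cdot,\phi_v)$ is well defined with values in $\Q$. So $\omega_v$ lifts to a class $\Omega\in H^{n-1}(\Gamma_v,\Q)$.

\underline{Step 1: restriction to $F\ltimes A$.} Lemma \ref{lemjoin} applies to this group. Indeed, the orbits are $Ff_2$ and $f_i+M$ for $i\geq3$, and every $(y_2,\dots,y_n)$ is a translate of $(f_2,\dots,f_n)$.

For $z\in I_2$, choose a $1$-chain $c_z$ with boundary $z$ in the plane $\Q f_1\oplus\Q f_2$. Let $h_z(\bar x)$ be its generating function for $\phi_v$ in rank $2$. It does not depend on $c_z$, and it is holomorphic at $0$ by Lemma \ref{lemint}. For $Q\in M_k\otimes\Q$, let $\Theta(z)(Q)$ be the derivative of $h_z$ at $0$ defined by $Q$, each linear form acting as a directional derivative.

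Write $x=\bar x+\sum_{i\geq3}x_if_i$. Summing first over the last $k$ coordinates, we see that the join of $c_z$ with $[f_3+\nu_3,\dots,f_n+\nu_n]$ has generating function
$$h_z\Bigl(\bar x-\sum_{i\geq3}x_i\nu_i\Bigr)\prod_{i\geq3}(1-e^{x_i})^{-1}.$$
Taking differences and letting $x\to0$ gives
$$\beta\Bigl(\iota\Bigl(z\otimes\bigotimes_{i\geq3}([f_i+\nu_i]-[f_i])\Bigr),\phi_v\Bigr)=\Theta(z)(\nu_3\cdots\nu_n).$$
So the restriction of $\Omega$ is, up to sign, the cup product of two classes. The first is $\Theta\tau_2\in H^1(F,\Hom(M_k,\Q))$. The second is the image of $\tau_3\cup\dots\cup\tau_n$ in $H^k(F\ltimes A,M_k)$, and its restriction to $A$ is $\pm\det$.

\underline{Step 2: a formula for periods.} Since $F$ is free, the Hochschild--Serre spectral sequence gives a surjection
$$H_{k+1}(F\ltimes(J\ltimes A),\Z)\to H_1(F,R_J),\qquad Z\mapsto\bar Z.$$
We claim that $\Omega(Z)=\pm\langle\Theta\tau_2,\det\bar Z\rangle$. For $J=1$ this follows from Step 1 and the multiplicativity of the spectral sequence. The general case follows by naturality, because the finite index subgroup $F\ltimes A$ induces a surjection in rational homology.

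Suppose that $\rho,\rho'\in R_J$ satisfy $(\mathsf u-1)\rho=(\mathsf t-1)\rho'$. Then $[\mathsf u^{-1}]\otimes\rho-[\mathsf t^{-1}]\otimes\rho'$ is a $1$-cycle of $F$. We have $\tau_2(\mathsf t^{-1})=0$ and $\tau_2(\mathsf u^{-1})=[f_2-f_1]-[f_2]$. The generating function of the latter is minus the sum over $0\leq f_2<f_1$. Hence
\begin{equation}\label{period}
\lambda_\epsilon\Bigl(\sum_{r=0}^{m-1}(\det\rho)(m,1+qr)\Bigr)\quad\text{is a period of }\omega_v.
\end{equation}

\underline{Step 3: choice of $\rho$.} Write $P=\det\rho_0$ with $\rho_0\in R=R_{J_0}$. Put $k_1=k-k_0$, and let $J_1\subset\SL_{k_1}(\Z)$ be the group of signed permutation matrices of determinant $1$. If $(b_i)$ is the standard basis of $\Z^{k_1}$, the image of $\bigwedge_i(\nu_i\otimes b_i)$ in $R_{J_1}$ is symmetric in the $\nu_i$, as one sees by applying $b_i\mapsto b_j$, $b_j\mapsto-b_i$. With $J=J_0\times J_1$ we thus get an $\SL(M)$-equivariant map $R\otimes M_{k_1}\to R_J$, under which $\det(\rho_0\otimes Q)=PQ$.

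Put $s=k_0+1$, so that $(\mathsf t-1)^s=0$ on $R_\Q$, and let $R^j=\ker(\mathsf t-1)^j\subset R_\Q$. Over $\Q$, the operator $\mathsf t-1$ maps $Y^{j-1}M_{k_1-j+1}$ onto $Y^jM_{k_1-j}$. Moreover,
$$(\mathsf t-1)(r\otimes Q)=r\otimes(\mathsf t-1)Q+(\mathsf t-1)r\otimes\mathsf tQ.$$
By induction on $j\leq s$, the space $R^j\otimes Y^jM_{k_1-j}$ lies in the image of $\mathsf t-1$. By finite generation there is an integer $C\geq1$, independent of $q$, such that
$$C\cdot(R\otimes Y^sM_{k_1-s})\subset(\mathsf t-1)(R\otimes M_{k_1}).$$
Take $q$ divisible by $C$ and such that $\mathsf u$ acts trivially on the finite group $R/CR$. This is possible because $\mathsf u$ acts as the $q$-th power of a fixed element of $\SL(M)$. Let $\rho=\rho_0\otimes TY^s(Y-qX)^s$. Then
$$(\mathsf u-1)\rho=\mathsf u\rho_0\otimes Y^s(\mathsf uT)(Y+qX)^s-\rho_0\otimes Y^sT(Y-qX)^s$$
lies in $C\cdot(R\otimes Y^sM_{k_1-s})$. So \eqref{period} applies to $\rho$. The period obtained is a polynomial in $q$ with rational coefficients, and its constant term is $\lambda_\epsilon(mP(m,1)T(m,1))$. The other terms are integers when $q$ is sufficiently divisible.
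\end{proof}

It remains to find realisable polynomials with denominators. We use flat manifolds with holonomy $(\Z/p\Z)^2$ of the kind studied in \cite{HS}; for $p=2$ this is the Hantzsche--Wendt manifold. Totaro's examples of non-degenerate spectral sequences for semidirect products \cite{Tot} suggested that such denominators exist.

\begin{lemma}\label{lemflat}
For every prime $p$, the polynomial $(X^pY-XY^p)^{p-1}/p$ is realisable.
\end{lemma}

\begin{proof}
Let $J=\mathbb F_p^2$, and let $w_i=(w_{i1},w_{i2})\in\Z^2$, $0\leq i\leq p$, represent its $p+1$ lines. Choose linear forms $\chi_i\neq0$ and $\psi_i$ on $J$ with $\chi_i(w_i)=0$ and $\psi_i(w_i)=1$. Put $O=\Z[\zeta_p]$ and $\varpi=1-\zeta_p$. Modulo $O$, the element $1/\varpi$ has order $p$ and is fixed by $\zeta_p$. So $J$ acts on the torus $E=(O_\R/O)^{p+1}$, of dimension $k=p^2-1$, by
$$(g\cdot z)_i=\zeta_p^{\chi_i(g)}z_i+\psi_i(g)/\varpi.$$
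The action is free, since a non-zero multiple of $w_i$ acts on the $i$-th factor by a non-zero translation. It preserves the orientation: this is clear for odd $p$, and for $p=2$ each $g\neq0$ reverses exactly two of the three circles.

The linear part of the action preserves the lattice $L_1=O^{p+1}+\Z(1,\dots,1)/\varpi$, which we identify with $\Z^k$. Let $J$ act linearly on $E_1=L_{1,\R}/L_1$. For $j=1,2$, write the $j$-th coordinate form of $J$ as $w_{ij}\psi_i+b_{ij}\chi_i$ with $b_{ij}\in\Z$. Define $c_j:E\to E_1$ by $c_j(z)_i=w_{ij}z_i+b_{ij}/\varpi^2$. Modulo $O$, the $i$-th coordinate of $c_j(g\cdot z)-g\,c_j(z)$ is $(w_{ij}\psi_i(g)+b_{ij}\chi_i(g))/\varpi$. This does not depend on $i$, so $c_j$ is equivariant.

The homotopy quotient of $E_1\times E_1$ by $J$ is a classifying space for $J\ltimes A$. So $(c_1,c_2)$ sends the fundamental class of $E/J$ to an element $\rho\in R_J$, and $p^2\rho$ is the image of the fundamental class of $E$. Since $[L_1:O^{p+1}]=p$, we get
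$$\det\rho=\pm\frac p{p^2}\prod_{i=0}^p(w_{i1}X+w_{i2}Y)^{p-1}\equiv\pm\frac{(X^pY-XY^p)^{p-1}}p\pmod{M_k}.$$
As $M_k\subset\det(R_J)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The upper bound is Theorem \ref{thmA}. We have $p\mid N$ and $p\leq n+1$, and we first show that $p$ divides $d(V/L')$. For $p\in\{2,n,n+1\}$ this follows from Theorem \ref{thmB}. For $3\leq p\leq n-1$, apply Proposition \ref{propperiod} with $P=1$, $T=X^{p-3}Y^{n-1-p}$ and $\epsilon=0$. The period $\lambda_0(m^{p-2})$ has valuation $-1$ by \eqref{lzero}.

Now let $r=\lfloor(n-4)/(3(p^2-1))\rfloor$. We may assume that $r\geq2$. Put $s=(p-1)r$. By Lemma \ref{lemflat}, $P=(X^pY-XY^p)^s/p^r$ is realisable, of degree $r(p^2-1)$. Take for $T$ a power of $Y$, and let $g(m)=m(m^p-m)^s$. By Proposition \ref{propperiod}, each of $\lambda_0(g)/p^r$ and $\lambda_1(g)/p^r$ is a period of some $\omega_v$.

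The polynomial $g$ has integer coefficients and vanishes to order at least $2$ at $0$ and at $1$. So the sum in \eqref{ldiff} starts at $i=3$ and has positive valuation. The integral is
$$\int_0^1g(m)\,dm=\pm\frac{s!\,(p-1)^s}{\prod_{j=0}^s(s+2+j(p-1))}.$$
The denominator is a product of $s+1$ consecutive terms of an arithmetic progression with difference prime to $p$, so its valuation is at least $\ord_p(s+1)!$. Hence $\ord_p(\lambda_0(g)-\lambda_1(g))\leq0$. One of the two periods therefore has order divisible by $p^r$, and Lemma \ref{lemd} concludes the proof.
\end{proof}

\end{document}
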